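\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\vep}{\varepsilon}
\newcommand{\ipr}[2]{({#1}\,|\,{#2})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathbb{K}}

\title{\Large\bf Strings of points, quantum Cremona transformations
and the elliptic difference Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.}\
The elliptic Cremona system of type $(m,n)$ is a birational Weyl group
action attached to $n$ points of an elliptic curve in $\mathbb{P}^{m-1}$.
This system and its $\tau$-functions are quantized for all $m\ge3$ and
$n>m$. The Weyl group acts on an algebra of symmetric theta functions with
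the Feigin-Odesskii product, where a multiple zero is replaced by vanishing
on a string of points. The quantum $\tau$-functions are characterized by
this vanishing, are entire in all the parameters, and satisfy
noncommutative equations of Hirota-Miwa type. As applications we obtain
quantum elliptic difference Painlev\'e equations of types $(3,9)$, $(4,8)$
and $(6,9)$, and an invariant Poisson structure for the classical system in
every dimension.
}\end{quote}

\section{Introduction}

In this paper we quantize the elliptic Cremona system, together with its
$\tau$-functions, in any dimension and for any number of points.

\par\medskip
The elliptic difference Painlev\'e equation stands at the top of Sakai's
classification \cite{Sakai}, and its bilinear form was found by
Ohta-Ramani-Grammaticos \cite{ORG}.
Kajiwara-Masuda-Noumi-Ohta-Yamada \cite{KMNOY} embedded it in a family of
systems indexed by pairs $(m,n)$. They let the Weyl group $W_{m,n}$ of the
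tree $T_{2,m,n-m}$ act on homogeneous coordinates $f_1,\ldots,f_m$ and on
variables $\tau_1,\ldots,\tau_n$ attached to $n$ points of an elliptic
curve in $\mathbb{P}^{m-1}$. The transforms of the $\tau_j$ are polynomials,
determined by their multiplicities at the points, and they satisfy bilinear
equations of Hirota-Miwa type.

Birational Weyl group actions with rational or multiplicative parameters
have been quantized by Hasegawa \cite{Hasegawa} and Kuroki \cite{Kuroki}.
Moriyama-Yamada \cite{MY} treated the $q$-difference case of type
$E_8^{(1)}$, and characterized the quantum $\tau$-functions by a deformation
of the multiplicity conditions. In the elliptic case, noncommutative Cremona
transformations of the plane were constructed in \cite{PV}, \cite{RSS}.
The work closest to ours is that of Rains \cite{Rains}, who constructed flat
noncommutative deformations of rational surfaces with a smooth anticanonical
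curve and proved their Weyl group symmetry. This corresponds to $m=3$.
Appendix B of \cite{Rains} also deforms the blow-up of a projective space of
any dimension at its coordinate points, which corresponds to $n=m$.
We claim no novelty for the existence of a symmetric deformation in these two
cases. To our knowledge no quantization was known for $n>m\ge4$. This range
contains the Painlev\'e systems on $\mathbb{P}^3$ and $\mathbb{P}^5$, and all
the infinite Weyl groups acting in dimension greater than two.

\par\medskip
We introduce a deformation parameter $\eta$ and prove the following for all
$m\ge3$ and $n>m$, treating the elliptic, trigonometric and rational cases
together.
\begin{enumerate}
\item The group $W_{m,n}$ acts on noncommuting $f$ and $\tau$ variables, and
the action of \cite{KMNOY} is the case $\eta=0$
(Theorems \ref{thm:W}, \ref{thm:ftau}, \ref{thm:Poisson}).
\item Each quantum $\tau$-function is given by a symmetric theta function,
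which is determined by its vanishing on $n$ strings and by a factorized
principal specialization. These $\tau$-functions satisfy quantum Hirota-Miwa
equations (Theorems \ref{thm:tau}, \ref{thm:HM}).
\item These theta functions are entire in all the parameters, and are
computed by iterating an explicit finite sum
(Theorems \ref{thm:entire}, \ref{thm:rec}).
\item The classical system preserves the Feigin-Odesskii Poisson structure of
$\mathbb{P}^{m-1}$ (Theorem \ref{thm:Poisson}).
\end{enumerate}
The last two statements add to \cite{KMNOY} even at $\eta=0$.

Several ingredients are borrowed. The shuffle product is that of
Feigin-Odesskii \cite{OF}, \cite{Od}. Vanishing on strings appears in
Felder-Tarasov-Varchenko \cite{FTV} (see also \cite{FRV}), where the number of
strings equals the degree $m$ of the theta functions; here it is an
arbitrary $n>m$. The idea that the $\tau$ variables should shift the
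parameters is taken from \cite{Kuroki}, \cite{MY}. The main new step is to
show that the quantum Cremona transformation preserves the string conditions
at all the remaining points. We deduce this from a set of generators for the
case of $m+1$ points.

In Section \ref{strings} we define the algebra, and in Section \ref{Cremona}
the standard Cremona transformation. Sections \ref{taufunctions} and
\ref{cocycle} contain the theory of $\tau$-functions. The Painlev\'e
equations are discussed in Section \ref{Painleve}, and the classical limit in
Section \ref{Poisson}.

\section{Strings of points and the shuffle product}
\label{strings}

Fix $m\ge3$ and $n>m$. Let $L_{m,n}$ be the lattice with orthogonal basis
$e_0,\ldots,e_n$, where $\ipr{e_0}{e_0}=-(m-2)$ and $\ipr{e_j}{e_j}=1$ for
$j\ge1$. Set
\[
h_0=e_0-e_1-\cdots-e_m,\qquad h_k=e_k-e_{k+1}\quad(1\le k\le n-1).
\]
The group $W=W_{m,n}$ acts by $s_k\Lambda=\Lambda-\ipr{h_k}{\Lambda}h_k$.
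Its fundamental relations are those of
$\mathfrak{S}_n=\langle s_1,\ldots,s_{n-1}\rangle$, together with $s_0^2=1$,
$(s_0s_m)^3=1$ and $(s_0s_k)^2=1$ for $k\ne0,m$. We put $M=We_n$.
For $\Lambda\in L_{m,n}$ we always write
\[
\Lambda=de_0-\sum_{j=1}^n\nu_je_j,\qquad \deg\Lambda=d,\qquad
\ell_j=d-\nu_j,\qquad
\vep_\Lambda=d\vep_0-\sum_{j=1}^n\nu_j\vep_j,
\]
where $\vep=(\vep_0,\ldots,\vep_n)$ are complex parameters. We abbreviate
$\alpha_0=\vep_{h_0}$ and $\vep_{ij}=\vep_i-\vep_j$. The {\em real roots} are
the functions $\vep_{wh_k}$ $(w\in W)$. Since $\ipr{wh_k}{wh_k}=2$, two of
them are proportional only if they agree up to sign.

Let $\K$ be the field of meromorphic functions of
$(\vep,\eta)\in\mathbb{C}^{n+2}$. The group $W$ and the shift operators
$\Gamma_\Lambda$ act on $\K$, fixing $\eta$, by
\[
w(\vep_{\Lambda'})=\vep_{w\Lambda'},\qquad
\Gamma_\Lambda(\vep_{\Lambda'})=\vep_{\Lambda'}+\ipr{\Lambda}{\Lambda'}\eta.
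\]
Then $w\Gamma_\Lambda w^{-1}=\Gamma_{w\Lambda}$.

As in \cite{KMNOY}, $[x]$ denotes a Weierstrass sigma function,
$\sin(\pi x/\omega)$ or $x$, up to a nonzero factor $ce^{ax^2}$, and $\Omega$
is its set of zeros. We use the Riemann relation in the form
\begin{equation}\label{eq:Riemann}
[b-c][\lambda-b-c][a-t][\lambda-a-t]
+(\mbox{cyclic permutations of $a,b,c$})=0.
\end{equation}
Let $\Theta_r(c)$ be the span of the products $[b_1-z]\cdots[b_r-z]$ with
$b_1+\cdots+b_r=c$. Every $G\in\Theta_r(c)$ satisfies the classical
interpolation formula (see \cite[\S1.6]{Rosengren}; the other two cases are
limits of the elliptic one)
\begin{equation}\label{eq:Lagrange}
G(z)=\sum_{i=1}^rG(a_i)\frac{[\gamma+a_i-z]}{[\gamma]}
\prod_{j\ne i}\frac{[a_j-z]}{[a_j-a_i]},\qquad \gamma=c-a_1-\cdots-a_r,
\end{equation}
whenever the denominators are nonzero. Hence $\dim\Theta_r(c)=r$. If $r\ge2$
and $G(a)=0$, the choice $a_1=a$ shows that
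$G(z)/[a-z]\in\Theta_{r-1}(c-a)$.

\par\medskip
For $d\ge0$, let $\cF_d$ be the space of meromorphic functions
$F(z_1,\ldots,z_d;\vep,\eta)$ which are symmetric in $z$ and, for generic
parameters, belong to $\Theta_m(\vep_0+d\eta)$ in each variable. Put
$\cF_d=0$ for $d<0$. By \eqref{eq:Lagrange},
$\dim_\K\cF_d=\binom{d+m-1}{m-1}$ for $d\ge0$, and the poles of $F$ lie
along divisors of the parameter space. With formal symbols $\tau^\Lambda$,
we set
\[
\cA=\bigoplus_{\Lambda\in L_{m,n}}\cA_\Lambda,\qquad
\cA_\Lambda=\cF_{\deg\Lambda}\,\tau^\Lambda.
\]
If $\Lambda,\Lambda'$ have degrees $d,d'$, we define
\begin{equation}\label{eq:product}
F\tau^\Lambda\cdot G\tau^{\Lambda'}=
\Bigg(\sum_{I}F(z_I)\,(\Gamma_\Lambda G)(z_{I'}-d\eta)
\prod_{i\in I,\ j\in I'}\frac{[z_i-z_j-\eta]}{[z_i-z_j]}\Bigg)
\tau^{\Lambda+\Lambda'}.
\end{equation}
Here $I$ runs over the $d$-element subsets of $\{1,\ldots,d+d'\}$, and $I'$
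is the complement. For degrees in $\mathbb{N}e_0$ and functions of
$z_i-\vep_0/m$ and $\eta$ alone, this is the Feigin-Odesskii product
\cite[\S2.1]{Od} with parameter $\eta/m$.

The {\em string condition} at the $j$th point for $F\tau^\Lambda$ is
\begin{equation}\label{eq:string}
F(\vep_j,\vep_j+\eta,\ldots,\vep_j+\ell_j\eta,z_{\ell_j+2},\ldots,z_d)=0.
\end{equation}
It is understood to be void if $\ell_j\ge d$, and to mean $F=0$ if
$\ell_j<0$. For $J\subset\{1,\ldots,n\}$, let $L_J(\Lambda)\subset\cF_d$ be
defined by the conditions at all $j\in J$, and put
$\cS_J=\bigoplus_\Lambda L_J(\Lambda)\tau^\Lambda$. We omit the index when
$J=\{1,\ldots,n\}$, and write $\cB=\cS_{\{1,\ldots,m\}}$.

\begin{lemma}\label{lem:algebra}
Formula \eqref{eq:product} makes $\cA$ an associative ring, and each $\cS_J$
is a subring.
\end{lemma}
To see that the product is defined, multiply a term by
$\prod_{j\ne1}[z_j-z_1]$ and regard it as a function of $z_1$. The result
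lies in
\[
\Theta_{m+d+d'-1}\Big(\vep_0+(d+d')\eta+\sum_{j\ne1}z_j\Big).
\]
This is immediate if $1\in I$. If $1\in I'$, it follows because
$\Gamma_\Lambda\vep_0=\vep_0-(m-2)d\eta$, so that the second factor belongs to
$\Theta_m(\vep_0+(2d+d')\eta)$. The sum is symmetric, and therefore has no
simple pole at $z_1=z_j$. Dividing by the factors $[z_j-z_1]$, we find that it
belongs to $\cF_{d+d'}$. Both bracketings of a triple product give the same
sum over ordered partitions into three sets.

Now specialize some of the variables to a string $u,u+\eta,u+2\eta,\ldots$.
The last factor of \eqref{eq:product} vanishes when a point lies in $I'$ and
its successor in $I$. Hence
\begin{equation}\label{eq:initial}
\mbox{\em a term survives only if $I$ meets the string in an initial
segment.}
\end{equation}
Let $F\in L_J(\Lambda)$ and $G\in L_J(\Lambda')$ be nonzero, let $j\in J$,
and take the string of $\ell_j+\ell'_j+1$ points starting at $\vep_j$.
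If the initial segment has more than $\ell_j$ points, then $F(z_I)=0$.
Otherwise $z_{I'}-d\eta$ contains the string of $\ell_j'+1$ points starting at
$\vep_j-\nu_j\eta=\Gamma_\Lambda\vep_j$, on which $\Gamma_\Lambda G$ vanishes.
This proves the lemma.

\par\medskip
The product in \eqref{eq:product} has no pole along a divisor if $F$ and
$\Gamma_\Lambda G$ have none. In particular, products of entire elements are
entire. The group $\mathfrak{S}_n$ acts on $\cA$ by
$w(F\tau^\Lambda)=w(F)\tau^{w\Lambda}$, and $w\cS_J=\cS_{wJ}$.

Let $\cO\subset\K$ be the discrete valuation ring of functions with no pole
along $\eta=0$. Its residue field $\K_0$ consists of the meromorphic functions
of $\vep$. Let $\cA_\cO$ be the subring of elements of $\cA$ with no pole
along $\eta=0$. At $\eta=0$, \eqref{eq:product} is the product of the
symmetric algebra of $\Theta_m(\vep_0)$. The functions
\[
x_i(z)=[\alpha_0+\eta+\vep_i-z]\prod_{1\le k\le m,\ k\ne i}[\vep_k-z]
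\qquad(i=1,\ldots,m)
\]
reduce to a basis of this space, so that
\[
\cA_\cO/\eta\cA_\cO=\bigoplus_\Lambda
\K_0[x_1,\ldots,x_m]_{\deg\Lambda}\,\tau^\Lambda.
\]
In particular, the product of nonzero homogeneous elements of $\cA$ is
nonzero. At $\eta=0$ the map $z\mapsto x(z)=(x_1(z):\ldots:x_m(z))$
parametrizes the elliptic curve of \cite{KMNOY}. The points $p_j=x(\vep_j)$
are in general position, and $p_1,\ldots,p_m$ are the coordinate points.
Let $\overline L_J(\Lambda)$ be the space of forms of degree $d$ over $\K_0$
with multiplicity at least $\nu_j$ at $p_j$ for all $j\in J$.

\begin{lemma}\label{lem:compare}
One has $\dim_\K L_J(\Lambda)\le\dim_{\K_0}\overline L_J(\Lambda)$.
A family in $L_J(\Lambda)$ with no poles along $\eta=0$ spans $L_J(\Lambda)$
if its reduction spans $\overline L_J(\Lambda)$.
\end{lemma}
Indeed, the symmetric function attached to a form $\Phi$ of degree $d$ is
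$d!$ times the polarization of $\Phi$, evaluated at $x(z_1),\ldots,x(z_d)$.
The vectors $x(z)$ span the whole space. So at $\eta=0$ condition
\eqref{eq:string} says that all derivatives of $\Phi$ of order
$d-\ell_j-1=\nu_j-1$ vanish at $p_j$. The elements of $L_J(\Lambda)$ without
pole form a saturated submodule of a free $\cO$-module of finite rank.
Its reduction is therefore a subspace of $\overline L_J(\Lambda)$ of dimension
$\dim_\K L_J(\Lambda)$, and both assertions follow.

\section{Quantizing the standard Cremona transformation}
\label{Cremona}

We begin with the quantum analogue of the canonical solution of \cite{KMNOY}.
Set
\[
N_d=\prod_{k=1}^d\frac{[k\eta]}{[\eta]},\qquad
[x]_\nu=\prod_{k=1}^\nu[x-k\eta].
\]
The second symbol is extended to $\nu\in\mathbb{Z}$ by the rule
$[x]_{\nu+\nu'}=[x]_\nu[x-\nu\eta]_{\nu'}$, so that $[x]_{-1}=1/[x]$.
Take a new variable $t$, fixed by $W$ and by the shifts, and define
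\begin{equation}\label{eq:pi}
\pi(F\tau^\Lambda)=
\frac{F(t+\eta,\ldots,t+d\eta)}{N_d\prod_{j=1}^n[\vep_j-t]_{\nu_j}}\,
\Gamma_\Lambda.
\end{equation}
This is a difference operator with meromorphic coefficients in
$(t,\vep,\eta)$, and $W$ acts on such operators by conjugation.
By \eqref{eq:initial}, only $I=\{1,\ldots,d\}$ contributes to the value of
\eqref{eq:product} on a full string. For this term the last factor telescopes
to $N_{d+d'}/(N_dN_{d'})$. Hence $\pi$ is a ring homomorphism. It is
$\mathfrak{S}_n$-equivariant, and it is clearly {\em injective on
$\cA_\Lambda$ when $\deg\Lambda\le1$}.

We define the {\em elementary} $\tau$-functions, which belong to $\cS$, by
\begin{equation}\label{eq:elementary}
\begin{array}{ll}
\tau(e_j)=\tau_j=1\cdot\tau^{e_j},\\[4pt]
\tau(a)=[\vep_a+\eta-z]\prod_{j\in J}[\vep_j-z]\,\tau^a\quad&
(a=e_0-\sum_{j\in J}e_j,\ \ \#J=m-1).
\end{array}
\end{equation}
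They satisfy $w\tau(a)=\tau(wa)$ for $w\in\mathfrak{S}_n$, and
\[
\pi(\tau(a))=Y_a,\qquad\mbox{where}\quad Y_a=[\vep_a-t]\,\Gamma_a.
\]
Note that $Y_aY_b=Y_bY_a$ if $\ipr ab=0$. Suppose that
$\ipr\Lambda\Lambda=0$ and that $a,\Lambda-a\in M$. Then
$\ipr a{\Lambda-a}=-1$, so that
\[
Y_aY_{\Lambda-a}=[\vep_a-t][\lambda-\vep_a-t]\,\Gamma_\Lambda,\qquad
\lambda=\vep_\Lambda-\eta.
\]
For three such elements $a,b,c$, the Riemann relation gives
\begin{equation}\label{eq:Y}
[\vep_b-\vep_c][\lambda-\vep_b-\vep_c]\,Y_aY_{\Lambda-a}
+(\mbox{cyclic permutations})=0.
\end{equation}

Put $\sigma_i=\tau(h_0+e_i)=x_i(z)\tau^{h_0+e_i}$ for $i=1,\ldots,m$.
We claim that
\begin{gather}
\tau_j\,c=\Gamma_{e_j}(c)\,\tau_j,\qquad
\sigma_i\,c=\Gamma_{h_0+e_i}(c)\,\sigma_i\qquad(c\in\K),\label{eq:R0}\\
\tau_i\tau_j=\tau_j\tau_i,\qquad\sigma_i\sigma_j=\sigma_j\sigma_i,\qquad
\tau_j\sigma_i=\sigma_i\tau_j\quad(j=i\mbox{ or }j>m),\label{eq:R1}\\
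\tau_j\sigma_i=a_{ij}\,\sigma_i\tau_j+b_{ij}\,\sigma_j\tau_i
\qquad(i,j\le m,\ i\ne j),\label{eq:R2}
\end{gather}
where
\[
a_{ij}=\frac{[\alpha_0][\vep_{ij}-\eta]}{[\alpha_0+\eta][\vep_{ij}]},\qquad
b_{ij}=\frac{[\eta][\alpha_0+\vep_{ij}]}{[\alpha_0+\eta][\vep_{ij}]}.
\]
These are entries of Felder's dynamical $R$-matrix (see \cite{FRV}).
Relation \eqref{eq:R0} holds by definition. The relations of degree at most
one can be checked after applying $\pi$. In particular, \eqref{eq:R2} is
\eqref{eq:Y} for $\Lambda=h_0+e_i+e_j$ and $(a,b,c)=(e_j,h_0+e_i,h_0+e_j)$.
For $i\ne j$, the space $\overline L(2h_0+e_i+e_j)$ is spanned by $x_ix_j$.
By Lemma \ref{lem:compare} the products $\sigma_i\sigma_j$ and
$\sigma_j\sigma_i$ are proportional, and they have the same nonzero image
under $\pi$. This proves the claim.

Similarly, \eqref{eq:Y} for $\Lambda=h_0+e_i+e_m$ and
$(a,b,c)=(\Lambda-e_{m+1},h_0+e_i,h_0+e_m)$ gives, for $i<m$,
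\begin{equation}\label{eq:sm}
s_m(\sigma_i)\,\tau_{m+1}=
\frac{[\alpha_0+\eta+\vep_{m,m+1}][\vep_{i,m+1}]\,\sigma_i\tau_m
-[\alpha_0+\eta+\vep_{i,m+1}][\vep_{m,m+1}]\,\sigma_m\tau_i}
{[\alpha_0+\eta][\vep_{im}]}.
\end{equation}
Also $s_m(\sigma_m)=\sigma_m$.

\begin{lemma}\label{lem:s0}
$(1)$ The monomials
$\sigma^\kappa\tau^\mu=\sigma_1^{\kappa_1}\cdots\sigma_m^{\kappa_m}
\tau_1^{\mu_1}\cdots\tau_n^{\mu_n}$
$(\kappa\in\mathbb{N}^m,\ \mu\in\mathbb{Z}^n)$ form a $\K$-basis of $\cA$ and
an $\cO$-basis of $\cA_\cO$. Those with $\mu_1,\ldots,\mu_m\ge0$ form a
$\K$-basis of $\cB$.
\newline
$(2)$ The action of $s_0$ on $\K$ extends to an involutive automorphism of
$\cB$ such that
\[
s_0(\tau_i)=\sigma_i,\quad s_0(\sigma_i)=\tau_i\quad(i\le m),\qquad
s_0(\tau_j)=\tau_j\quad(j>m).
\]
It maps degree $\Lambda$ to degree $s_0\Lambda$ and commutes with $\pi$.
\end{lemma}
The monomials of degree $\Lambda$ have $|\kappa|=d$ and
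$\mu_i=\ell_i-\kappa_i$ for $i\le m$, and they reduce to
$x^\kappa\tau^\Lambda$. The $x^\kappa$ with $\kappa_i\le\ell_i$ form a basis of
$\overline L_{\{1,\ldots,m\}}(\Lambda)$. So (1) follows from
Lemma \ref{lem:compare}.

Consider the ring generated by $\K$, the $\sigma_i$, the $\tau_j$, and the
$\tau_j^{-1}$ with $j>m$, subject to \eqref{eq:R0}--\eqref{eq:R2}. These
relations allow us to move every $\tau$ to the right of every $\sigma$.
Thus the ring is spanned by the ordered monomials, and by (1) it is isomorphic
to $\cB$. Since $s_0$ exchanges $e_i$ and $h_0+e_i$, the substitution in (2)
preserves \eqref{eq:R0} and \eqref{eq:R1}. It turns \eqref{eq:R2} into an
equation in degree $h_0+e_i+e_j$. The image of that equation under $\pi$ is
the $s_0$-conjugate of the image of \eqref{eq:R2}, and is therefore true.
By the injectivity of $\pi$ in this degree, the equation holds in $\cB$.
The remaining assertions are clear on the generators.

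\section{Tau functions for the quantum Cremona system}
\label{taufunctions}

The definition of $s_0$ involves only the first $m$ points. We now show that
it respects all the others.

\begin{theorem}\label{thm:W}
The automorphism $s_0$ preserves $\cS$, and $s_0,s_1,\ldots,s_{n-1}$ satisfy
on $\cS$ the fundamental relations of $W_{m,n}$. Each $w\in W_{m,n}$ induces a
semilinear bijection
$L(\Lambda)\tau^\Lambda\to L(w\Lambda)\tau^{w\Lambda}$, and $\pi$ is
$W_{m,n}$-equivariant on $\cS$.
\end{theorem}

For the proof, fix $j>m$ and put $J=\{1,\ldots,m,j\}$. Let $M_J$ consist of
the $e_i$ $(i\in J)$ and the classes
\[
a_{\{i,k\}}=e_0-\sum_{l\in J\setminus\{i,k\}}e_l\qquad(i,k\in J,\ i\ne k).
\]

\begin{lemma}\label{lem:gen}
The ring $\cS_J$ is generated by $\K$, the $\tau_l^{\pm1}$ with $l\notin J$,
and the elementary $\tau$-functions $\tau(a)$ with $a\in M_J$.
\end{lemma}
By Lemma \ref{lem:compare} it is enough to prove the corresponding statement
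at $\eta=0$. That statement is well known (see \cite{SX}), and we recall the
argument. The $m+1$ points $p_i$ $(i\in J)$ are in general position, so we may
realize them as the images of the basis vectors in
$\K_0^J/\K_0(1,\ldots,1)$. A form $\Phi$ of degree $d$ becomes a polynomial in
the differences of the coordinates $y_i$ $(i\in J)$. It has multiplicity at
least $\nu_i$ at $p_i$ if and only if $\deg_{y_i}\Phi\le\ell_i$.
In that case $\prod_iu_i^{\ell_i}\cdot\Phi(v/u)$ is a polynomial in the pairs
$(u_i,v_i)$, invariant under $v\mapsto v+cu$.

The ring of such invariants is generated by the $u_i$ and the
$u_iv_k-u_kv_i$. This is the first fundamental theorem for $SL_2$ \cite{Weyl},
applied with one additional vector. Hence $\Phi$ is a linear combination of
products of $d$ differences $y_i-y_k$, in which each index $i$ occurs
$r_i\le\ell_i$ times. Up to a nonzero factor, $y_i-y_k$ is the reduction of
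the function in $\tau(a_{\{i,k\}})$. We lift each product accordingly, and
multiply it by $\prod_{i\in J}\tau_i^{\ell_i-r_i}$ and by suitable powers of
the $\tau_l$ $(l\notin J)$. This gives elements of
$L_J(\Lambda)\tau^\Lambda$ whose reductions span $\overline L_J(\Lambda)$,
and the lemma follows.

\par\medskip
The reflection $s_0$ permutes $M_J$. It exchanges $e_i$ with
$a_{\{i,j\}}=h_0+e_i$ for $i\le m$, and fixes the other elements. We have
\begin{equation}\label{eq:perm}
s_0\tau(a)=\tau(s_0a)\qquad(a\in M_J).
\end{equation}
Indeed, both sides lie in $\cA_{s_0a}$ and have the image $Y_{s_0a}$ under
$\pi$, and $\deg(s_0a)\le1$. By Lemma \ref{lem:gen}, $s_0$ preserves $\cS_J$.
It therefore preserves $\cS=\bigcap_{j>m}\cS_{\{1,\ldots,m,j\}}$.

For $k\ne0,m$, the transposition $s_k$ preserves $\cB$. Both $s_k$ and $s_0$
permute the generators of $\cB$ in the same way as their degrees, so
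$(s_0s_k)^2=1$ on $\cB$. For $J=\{1,\ldots,m+1\}$, both $s_0$ and $s_m$
preserve $\cS_J$. By \eqref{eq:perm} they permute the generators of
Lemma \ref{lem:gen} in the same way as their degrees, so $(s_0s_m)^3=1$ on
$\cS_J$. As $\cS\subset\cS_J\subset\cB$, this proves Theorem \ref{thm:W}.

\par\medskip
We next pass to fractions. Let $u\in\cA_\Lambda$ and $v\in\cA_{\Lambda'}$ be
nonzero, and let $\deg\Lambda''$ be large. The right $\K$-subspaces
$u\cA_{\Lambda''-\Lambda}$ and $v\cA_{\Lambda''-\Lambda'}$ of
$\cA_{\Lambda''}$ have more than half its dimension, so they meet
nontrivially. The same holds on the left. Thus the nonzero homogeneous
elements form an Ore set, and inverting them gives a graded ring
$\cR=\bigoplus_\Lambda\cR_\Lambda$. Multiplication by a high power of
$\tau_1\cdots\tau_n$, on either side, carries any given element of $\cA$ into
$\cS$. Hence $\cR$ is also the graded ring of fractions of $\cS$, and the
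action of $W$ extends uniquely to $\cR$.

Put $f_i=\sigma_i\tau_i^{-1}=x_i(z)\tau^{h_0}$. By \eqref{eq:R1} and
\eqref{eq:R2}, $\tau_j$ commutes with $f_i$ if $j=i$ or $j>m$, and otherwise
\[
\tau_jf_i\tau_j^{-1}=a_{ij}f_i+b_{ij}f_j.
\]
The equation $\sigma_i\sigma_j=\sigma_j\sigma_i$ thus reads
$f_i(a_{ji}f_j+b_{ji}f_i)=f_j(a_{ij}f_i+b_{ij}f_j)$. Since
$\Gamma_{h_0}$ shifts $\alpha_0$ by $2\eta$ and fixes $\vep_{ij}$, this is
\begin{equation}\label{eq:ff}
[\vep_{ij}+\eta]f_if_j-[\vep_{ij}-\eta]f_jf_i
=\frac{[\eta]}{[\alpha_0+2\eta]}
\Big([\alpha_0+2\eta-\vep_{ij}]f_i^2+[\alpha_0+2\eta+\vep_{ij}]f_j^2\Big).
\end{equation}
From Lemma \ref{lem:s0} and \eqref{eq:sm} we obtain

\begin{theorem}\label{thm:ftau}
The group $W_{m,n}$ acts on $\cR$ by automorphisms, as follows. For $k\ge1$
one has $s_k(\tau_j)=\tau_{s_k(j)}$, and for $k\ne0,m$ one has
$s_k(f_i)=f_{s_k(i)}$. Moreover
\begin{gather*}
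s_0(f_i)=f_i^{-1},\quad s_0(\tau_i)=f_i\tau_i\quad(i\le m),\qquad
s_0(\tau_j)=\tau_j\quad(j>m),\\
s_m(f_i)=
\frac{[\alpha_0+\eta+\vep_{m,m+1}][\vep_{i,m+1}]f_i
-[\alpha_0+\eta+\vep_{i,m+1}][\vep_{m,m+1}]f_m}
{[\alpha_0+\eta][\vep_{im}]}\;\tau_m\tau_{m+1}^{-1}
\end{gather*}
for $i<m$, and $s_m(f_m)=f_m\tau_m\tau_{m+1}^{-1}$.
\end{theorem}
We call this action the {\em quantum elliptic Cremona system} of type
$(m,n)$. Its $\tau$-functions are described by the next theorem.

\begin{theorem}\label{thm:tau}
For each $\Lambda\in M$ one has $\dim_\K L(\Lambda)=1$, and there is a unique
$\phi(\Lambda;z)\in L(\Lambda)$ such that
\begin{equation}\label{eq:principal}
\phi(\Lambda;t+\eta,\ldots,t+d\eta)
=N_d\,[\vep_\Lambda-t]\prod_{j=1}^n[\vep_j-t]_{\nu_j}.
\end{equation}
The elements $\tau(\Lambda)=\phi(\Lambda;z)\tau^\Lambda$ satisfy
$w\tau(\Lambda)=\tau(w\Lambda)$ for all $w\in W_{m,n}$.
\end{theorem}
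In fact $L(e_n)=\K$. If $\Lambda=we_n$, Theorem \ref{thm:W} shows that
$L(\Lambda)\tau^\Lambda$ is spanned by $w(\tau_n)$, and that
$\pi(w(\tau_n))=Y_\Lambda$. The latter equation is \eqref{eq:principal}.
It determines $w(\tau_n)$ independently of the choice of $w$, which gives the
last assertion. The notation agrees with \eqref{eq:elementary}.

\begin{theorem}\label{thm:HM}
$(1)$ If $a,b\in M$ and $\ipr ab=0$, then $\tau(a)\tau(b)=\tau(b)\tau(a)$.
\newline
$(2)$ Let $\Lambda\in W(e_0-e_1-\cdots-e_{m-2})$ and
$\lambda=\vep_\Lambda-\eta$. If $a,b,c$ and $\Lambda-a,\Lambda-b,\Lambda-c$
belong to $M$, then
\begin{equation}\label{eq:HM}
\begin{split}
&[\vep_b-\vep_c][\lambda-\vep_b-\vep_c]\,\tau(a)\tau(\Lambda-a)
+[\vep_c-\vep_a][\lambda-\vep_c-\vep_a]\,\tau(b)\tau(\Lambda-b)\\
&\qquad+[\vep_a-\vep_b][\lambda-\vep_a-\vep_b]\,\tau(c)\tau(\Lambda-c)=0.
\end{split}
\end{equation}
\end{theorem}
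Both statements are $W$-covariant. In (1) we may therefore take $a=e_n$.
Then $b$ has $\nu_n=0$, so the conditions defining $L(b)$ do not involve
$\vep_n$. Hence $\tau_n\tau(b)\tau_n^{-1}$ lies in $L(b)\tau^b$. Its image
under $\pi$ is $Y_b$, so it equals $\tau(b)$. In (2) we may take
$\deg\Lambda=1$, and the assertion follows from \eqref{eq:Y} by the
injectivity of $\pi$.

The choice $b=\Lambda-a$ is allowed in \eqref{eq:HM}, and it expresses
$\tau(\Lambda-a)\tau(a)$ through $\tau(a)\tau(\Lambda-a)$ and a third product.
So the Hirota-Miwa equations also contain commutation relations.

\section{Holomorphy and computation of the $\tau$-cocycle}
\label{cocycle}

Each application of $s_0$ may introduce denominators. We show that all of them
cancel in $\phi(\Lambda;z)$.

\begin{theorem}\label{thm:entire}
For every $\Lambda\in M$, the function $\phi(\Lambda;z)$ is entire in
$(z,\vep,\eta)$. It is a nonzero function of $z$ at every point
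$(\vep,\eta)$ where $N_d\ne0$.
\end{theorem}
The second assertion follows from the first and \eqref{eq:principal}.
We prove the first in two steps.

\par\medskip
{\em Location of the possible poles.}
Let $R\subset\K$ be generated by the entire functions and by the
$[\beta+k\eta]^{-1}$, where $\beta$ is a real root and $k\in\mathbb{Z}$.
This ring is stable under $W$ and the shifts. Let $\cA_R$ be the $R$-span of
the monomials $\sigma^\kappa\tau^\mu$. Multiplying \eqref{eq:R2} on both sides
by $\tau_j^{-1}$, we get
\[
\Gamma_{-e_j}(a_{ij})\,\tau_j^{-1}\sigma_i
=\sigma_i\tau_j^{-1}-\Gamma_{-e_j}(b_{ij})\,\sigma_j\tau_i\tau_j^{-2}.
\]
Since $a_{ij}$ is a unit of $R$ and $b_{ij}\in R$, it follows that $\cA_R$ is
a ring. It is $\mathfrak{S}_n$-stable by \eqref{eq:sm}. By
Lemma \ref{lem:s0}, $\cA_R\cap\cB$ is spanned over $R$ by the monomials with
$\mu_1,\ldots,\mu_m\ge0$, and is therefore $s_0$-stable. Hence $\cA_R\cap\cS$
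is $W$-stable, and it contains every $\tau(\Lambda)$. The monomials are
entire. So $\phi(\Lambda;z)$ can have poles only along the hyperplanes
\[
\beta+k\eta=\omega\qquad(k\in\mathbb{Z},\ \omega\in\Omega),
\]
with $\beta$ a real root. We call these the {\em $\beta$-hyperplanes}.

\par\medskip
{\em Removal of the poles.}
Let $\cA^\beta$ be the set of elements of $\cA$ with no pole along any
$\beta$-hyperplane. It is a subring, because the shifts permute these
hyperplanes. Clearly $w\cA^\beta=\cA^{w\beta}$ for $w\in\mathfrak{S}_n$.
We shall prove that
\begin{equation}\label{eq:claim}
s_0(\cB\cap\cA^\beta)\subset\cA^{s_0\beta}.
\end{equation}
Induction on the length of $w$ then gives $w(\tau_n)\in\cA^\beta$ for all
$w$ and $\beta$, which proves the theorem.

Choose an $m$-element set $J\subset\{1,\ldots,m+1\}$ such that $\pm\beta$ is
none of the roots
\begin{equation}\label{eq:rootsJ}
\vep_{ik}\quad(i,k\in J,\ i\ne k),\qquad \vep_0-\sum_{i\in J}\vep_i.
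\end{equation}
If $\beta=\vep_{ik}$ with $i,k\le m$, omit $k$; if $\beta=\pm\alpha_0$, omit
$m$; otherwise omit $m+1$. For $i\in J$ put
$\rho_i=\tau(e_0-\sum_{k\in J\setminus\{i\}}e_k)$. The monomials
$\rho^\kappa\tau^\mu$ form a $\K$-basis of $\cA$, being the image of the basis
of Lemma \ref{lem:s0} under a permutation.

Let $H$ be a $\beta$-hyperplane. At a generic point of $H\cap\{\eta=0\}$ none
of the roots \eqref{eq:rootsJ} takes a value in $\Omega$. By
\eqref{eq:Lagrange}, the functions in the $\rho_i$ form a basis of
$\Theta_m(\vep_0)$ there. The monomials of a given degree are thus linearly
independent at that point, and hence at a generic point of $H$. It follows
that the coefficients of an element of $\cA^\beta$ in this basis have no pole
along $H$, since otherwise their leading polar parts would give a linear
relation on $H$.

Now let $u\in\cB\cap\cA^\beta$ be homogeneous. For large $r$, the element
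$u(\tau_1\cdots\tau_m)^r$ is a combination of monomials $\rho^\kappa\tau^\mu$
with $\mu_1,\ldots,\mu_m\ge0$ and with coefficients in $\K\cap\cA^\beta$.
By \eqref{eq:perm} the elements $s_0(\rho_i)$ and $s_0(\tau_j)$ are entire.
Therefore
\[
s_0(u)\,(\sigma_1\cdots\sigma_m)^r\in\cA^{\gamma},\qquad\gamma=s_0\beta.
\]
It remains to cancel the factors $\sigma_i$. Suppose that $v$ is homogeneous,
that $v\sigma_i\in\cA^\gamma$, and that $v$ has a pole along a
$\gamma$-hyperplane $H$. The leading polar coefficient of $v$ is a nonzero
symmetric function with parameters in $H$, and its product \eqref{eq:product}
with $x_i$ vanishes on $H$. Since $\eta$ is a coordinate on $H$, we may
take the leading coefficient of this function along $\eta=0$. We obtain a
nonzero element of the symmetric algebra of $\Theta_m(\vep_0)$ whose product
with $x_i\ne0$ is zero. This is impossible, and \eqref{eq:claim} is proved.

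\par\medskip
Thus the $\tau$-functions and the equations \eqref{eq:HM} can be specialized
to any values of $\vep$ and $\eta$. Note that $N_d=d!$ at $\eta=0$.
Hence the classical $\tau$-functions extend, as nonzero forms, to all
configurations on the curve, including those where points collide or $m$
points lie on a hyperplane. The denominators in the formulas of \cite{KMNOY}
arise only because $x_1,\ldots,x_m$ may cease to be a basis.

\par\medskip
We turn to the computation of $\phi(\Lambda;z)$. We have $\phi(e_j)=1$, and
$\mathfrak{S}_n$ acts by permuting the parameters, so only $s_0$ has to be
described. For $\kappa\in\mathbb{N}^m$, let $E_\kappa(z)$ be the function in
the monomial $\sigma^\kappa$. Let $z_\kappa$ be the point formed by the $m$
strings $(\vep_i,\vep_i+\eta,\ldots,\vep_i+(\kappa_i-1)\eta)$. Up to
normalization the $E_\kappa$ are the interpolation functions of \cite{FTV},
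\cite{IN}.

\begin{theorem}\label{thm:rec}
For $\Lambda\in M$, with $\ell=(\ell_1,\ldots,\ell_m)$, one has
\[
\phi(s_0\Lambda;z)=
\sum_{|\kappa|=d,\ 0\le\kappa_i\le\ell_i}
s_0\!\left(\frac{\phi(\Lambda;z_\kappa)}{C_\kappa}\right)
\big(\Gamma_{\kappa_1e_1+\cdots+\kappa_me_m}E_{\ell-\kappa}\big)(z),
\]
where, with $i$ and $j$ running over $1,\ldots,m$,
\[
C_\kappa=\prod_{r=1}^{d}[\alpha_0+r\eta]\ \prod_{i}N_{\kappa_i}\
\prod_{i<j}\frac{[\vep_{ij}]}{[\vep_{ij}+(\kappa_i-\kappa_j)\eta]}\
\prod_{i\ne j}[\vep_{ji}]_{\kappa_i}.
\]
\end{theorem}
The element $\sigma^\kappa\in\cB$ has $\ell_i=\kappa_i$. By
\eqref{eq:string}, $E_\kappa(z_{\kappa'})=0$ if $|\kappa'|=|\kappa|$ and
$\kappa'\ne\kappa$. So the coefficient of $\sigma^\kappa\tau^\mu$ in
$\tau(\Lambda)$ is $\phi(\Lambda;z_\kappa)/E_\kappa(z_\kappa)$. Exchanging
$\sigma_i$ and $\tau_i$ gives the formula, provided that
$E_\kappa(z_\kappa)=C_\kappa$.

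To check this, note that the function in $\sigma_i^r$ is
\[
N_r\prod_{a=1}^r\Big([\alpha_0+\vep_i+r\eta-z_a]
\prod_{l\le m,\ l\ne i}[\vep_l-z_a]\Big).
\]
Indeed, both lie in $L(rh_0+re_i)$, which has dimension at most one, and they
have the same image under $\pi$. Evaluate the product
$\sigma_1^{\kappa_1}\cdots\sigma_m^{\kappa_m}$ at $z_\kappa$.
By \eqref{eq:initial} and the factors $[\vep_l-z_a]$, the only surviving term
assigns the $i$th string to $\sigma_i^{\kappa_i}$ for every $i$. Apart from
$\prod_r[\alpha_0+r\eta]\prod_iN_{\kappa_i}$, its value is the product over
$i<j$ of
\[
\prod_{a=0}^{\kappa_i-1}[\vep_{ji}-a\eta]\
\prod_{b=0}^{\kappa_j-1}[\vep_{ij}+(\kappa_i-b)\eta]\
\prod_{a=0}^{\kappa_i-1}\prod_{b=0}^{\kappa_j-1}
\frac{[\vep_{ij}+(a-b-1)\eta]}{[\vep_{ij}+(a-b)\eta]}.
\]
This telescopes to
$[\vep_{ij}][\vep_{ji}]_{\kappa_i}[\vep_{ij}]_{\kappa_j}/
[\vep_{ij}+(\kappa_i-\kappa_j)\eta]$, as required.

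\section{Quantum elliptic difference Painlev\'e equation}
\label{Painleve}

The component $\cR_0$ is a skew field with $\K$ in its center. It contains the
inhomogeneous coordinates $f_if_m^{-1}$ and is stable under $W$.
By Theorem \ref{thm:tau},
\begin{equation}\label{eq:wf}
w(f_i)=\tau(w(h_0+e_i))\,\tau(we_i)^{-1}\qquad(w\in W,\ i=1,\ldots,m).
\end{equation}
For $(m,n)=(3,9)$, $(4,8)$, $(6,9)$, the group $W$ is the affine Weyl group of
type $E_8^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, respectively. Its translations
give commuting automorphisms of $\cR$ and $\cR_0$. We call \eqref{eq:wf}, for
$w$ a translation, the {\em quantum elliptic difference Painlev\'e equation}
of type $(m,n)$. Its right-hand side is determined by the string conditions
and \eqref{eq:principal}, and can be computed by Theorem \ref{thm:rec}.

As an example take $(m,n)=(3,9)$, and write
$\vep_{ijk}=\vep_0-\vep_i-\vep_j-\vep_k$. For $4\le a<b\le9$, put
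$P_{ab}=\tau(e_0-e_a-e_b)\tau_a\tau_b$ and $Q_{ab}=s_0(P_{ab})$.
The interpolation formula \eqref{eq:Lagrange} gives
\begin{align*}
P_{ab}&=\sum_{i=1}^3
\frac{[\vep_{ia}][\vep_{ib}][\vep_{iab}+\eta]}
{[\vep_{ij}][\vep_{ik}][\eta+\vep_{123}]}\,\sigma_i\tau_j\tau_k,\\
Q_{ab}&=\sum_{i=1}^3
\frac{[\vep_{jka}][\vep_{jkb}][\vep_{iab}+\eta]}
{[\vep_{ij}][\vep_{ik}][\eta-\vep_{123}]}\,\tau_i\sigma_j\sigma_k,
\end{align*}
where $\{i,j,k\}=\{1,2,3\}$. Let $s_{ij}$ and $s_{ijk}$ be the reflections in
$\vep_{ij}$ and $\vep_{ijk}$. By \cite[\S6]{KMNOY}, the translation $T_{78}$
is the square of $w=s_{147}s_{257}s_{367}s_{89}s_{78}$. Since $wh_0=h_0$ and
$we_i=e_0-e_{i+3}-e_7$ for $i=1,2,3$, we have
\[
w(\tau_i)=P_{i+3,7}\,\tau_{i+3}^{-1}\tau_7^{-1},\qquad
w(\sigma_i)=Q_{i+3,7}\,\tau_{i+3}^{-1}\tau_7^{-1}.
\]
The time evolution is therefore obtained in two steps:
\[
w(f_i)=Q_{i+3,7}\,P_{i+3,7}^{-1},\qquad
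T_{78}(f_i)=w(Q_{i+3,7})\,w(P_{i+3,7})^{-1}.
\]

\section{In terms of Poisson geometry}
\label{Poisson}

The ring $\cA_\cO/\eta\cA_\cO$ is commutative. It therefore carries the Poisson
bracket $\{u,v\}=\eta^{-1}(uv-vu)\bmod\eta$, which extends to its field of
fractions $\K_0(f_1,\ldots,f_m;\tau_1,\ldots,\tau_n)$. The bracket is read off
from \eqref{eq:R0}--\eqref{eq:R2}. For instance, \eqref{eq:ff} gives
\begin{equation}\label{eq:bracket}
\{f_i,f_j\}=\frac{[0]'}{[\alpha_0][\vep_{ij}]}
\Big([\alpha_0-\vep_{ij}]f_i^2+[\alpha_0+\vep_{ij}]f_j^2\Big)
-2\frac{[\vep_{ij}]'}{[\vep_{ij}]}f_if_j,
\end{equation}
where the prime denotes the derivative of $[x]$.

\begin{theorem}\label{thm:Poisson}
At $\eta=0$, the action of Theorem \ref{thm:ftau} and the functions
$\tau(\Lambda)$ reduce to the elliptic Cremona system of type $(m,n)$ and its
lattice $\tau$-functions. This system preserves the above Poisson bracket.
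In particular, its Cremona transformations of $\mathbb{P}^{m-1}$ are Poisson
maps for the Feigin-Odesskii structures.
\end{theorem}
Indeed, $\mathfrak{S}_n$ acts on $\cA_\cO$. By Lemma \ref{lem:s0}, $s_0$ acts
on $\cB\cap\cA_\cO$, whose reduction has the same field of fractions.
These automorphisms fix $\eta$, so their reductions preserve the bracket.
At $\eta=0$ the formulas of Theorem \ref{thm:ftau} are those of
\cite[\S5]{KMNOY}, and in both settings $\tau(we_n)=w(\tau_n)$.

Elements of degree zero commute with $\K$. Hence the bracket restricts to a
$\K_0$-bilinear bracket on $\K_0(f_1/f_m,\ldots,f_{m-1}/f_m)$, that is, to a
Poisson structure on $\mathbb{P}^{m-1}$ for each generic $\vep$. This field is
generated over $\K_0$ by ratios of elements of degree $e_0$ that depend only on
$z-\vep_0/m$. By the remark after \eqref{eq:product}, the structure is the
classical limit of the Feigin-Odesskii algebra, up to a constant factor.
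This completes the proof.

\par\medskip
For $m=3$ this is the familiar invariance of the symplectic form with a pole on
the cubic curve. For $m\ge4$, Poisson Cremona transformations of a different
kind, between two Feigin-Odesskii structures of different types, have been
studied by Polishchuk \cite{Pol}.

We have not proved that $\dim_\K L(\Lambda)=\dim_{\K_0}\overline L(\Lambda)$
for every $\Lambda$. Lemma \ref{lem:compare} gives one inequality. Equality
holds on the $W$-orbits of the classes with at most $m+1$ positive
multiplicities, by Lemma \ref{lem:gen} and the $W$-invariance of both
dimensions, and these orbits include $M$. Flatness in all degrees, which for
surfaces is a theorem of \cite{Rains}, is left open here.

\end{document}
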